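\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{str}{Structure Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[defn]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title[Algebraic approximation of K\"ahler manifolds]
{A short proof of Cao's approximation theorem for K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Cao proved in 2012 that a compact K\"ahler manifold is a limit of projective
manifolds if its anticanonical bundle is hermitian semipositive, if it has a real
analytic K\"ahler metric of nonpositive bisectional curvature, or if its tangent
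bundle is nef. We give a short proof of this theorem in which all the
deformations are explicit. The first case is derived from Yau's theorem and the
Bochner principle, without a structure theorem. In the third case, a determinant
on a fibre product replaces the Monge--Amp\`ere equation and the vanishing
theorem of the original proof.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kodaira asked whether every compact K\"ahler manifold has arbitrarily small
deformations which are projective. The answer is negative in general, by the
examples of Voisin \cite{Voi04}. Cao \cite{Cao12} obtained a positive answer for
a compact K\"ahler manifold $X$ under each of the following curvature
conditions:

\smallskip
$(1)$ $-K_X$ has a smooth hermitian metric of semipositive curvature.

$(2)$ $X$ has a real analytic K\"ahler metric of nonpositive bisectional
curvature.

$(3)$ $T_X$ is nef.
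\smallskip

Let us fix the terminology. Manifolds and fibres are connected, and line bundles
are written additively.

\begin{defn}
A real $(1,1)$-class on a compact K\"ahler manifold is \emph{nef} if it is a
limit of K\"ahler classes. A vector bundle $E$ is nef if $c_1(\mathcal O(1))$ is
nef on the bundle $\mathbb P(E)$ of hyperplanes of $E$. It is \emph{numerically
flat} if $E$ and $\det E^*$ are nef.
\end{defn}

\begin{defn}
A \emph{deformation} of $X$ is a proper holomorphic submersion
$\mathcal X\to\Delta$ onto a ball in some $\mathbb C^N$, with central fibre $X$.
We say that $X$ \emph{can be approximated by projective varieties} if, for some
deformation, the fibres over a sequence of points tending to the centre are
projective.
\end{defn}

Our purpose is to give a simpler proof of Cao's result.

\begin{main}
A compact K\"ahler manifold which satisfies $(1)$, $(2)$ or $(3)$ can be
approximated by projective varieties.
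\end{main}

The proof in \cite{Cao12} starts in each case from a structure theorem
(\cite{DPS96}, \cite{WZ02} and \cite{DPS94} respectively). It finds projective
deformations by means of unobstructedness theorems of Tian--Todorov type, the hard
Lefschetz theorem for semipositive line bundles and the Green--Voisin density
criterion. More general statements have since been obtained by deeper methods.
Matsumura, Wang, Wu and Zhang \cite{MWWZ} treat all manifolds with $-K_X$ nef
(see also \cite{NW23}), and Hacon and Wang \cite{HW26} treat those with $K_X$
nef. Both works draw on the K\"ahler minimal model program. We use none of these
approximation results.

In case $(1)$ we do without the structure theorem. We fix a K\"ahler metric $g$
of nonnegative Ricci curvature and perturb its K\"ahler form to a harmonic form
with rational periods. The polar decomposition of the parallel part of this form
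is a new complex structure, for which $g$ is still K\"ahler. The Bochner
principle, applied to the \emph{new} structure, shows that the perturbed form has
type $(1,1)$. This extends the familiar density of projective fibres in the
twistor family of a hyperk\"ahler manifold (cf.\ \cite{Fuj83}); for flat
manifolds see also \cite{BR09}.

In case $(2)$ a finite cover of $X$ is a flat torus bundle \cite{WZ02}, and we
perturb the periods of its connection form. The principle, which is to make the
fibre algebraic and the class of the bundle torsion, is the one used by Claudon
\cite{Cla16} for arbitrary smooth families of tori. For flat bundles it reduces
to linear algebra.

Case $(3)$ takes up the larger part of \cite{Cao12}. We start from the same
structure theorem.

\begin{thm}[{\cite[Theorem 3.14]{DPS94}}]\label{dps}
Let $X$ be a compact K\"ahler manifold with $T_X$ nef. Among the finite \'etale
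covers $X'\to X$, the irregularity $h^1(X',\mathcal O_{X'})$ attains a maximum.
For every cover which attains it, the Albanese map of $X'$ is a surjective
submersion whose fibres are Fano manifolds.
\end{thm}

Call a holomorphic submersion between compact complex manifolds a \emph{Fano
fibration} if its fibres are Fano manifolds. Theorem \ref{dps} easily yields a
Fano fibration of $X$ itself over a flat K\"ahler manifold. The real difficulty
lies in the next statement, which is proved in \cite[Theorem 3.20]{DPS94} for
projective $X$ and in \cite{Cao12} in general.

\begin{thm}\label{flat}
Let $X$ be a compact K\"ahler manifold with $T_X$ nef, and let $\pi:X\to B$ be a
Fano fibration over a flat K\"ahler manifold. Then $E_m=\pi_*(-mK_{X/B})$ is
numerically flat for every $m\geq1$.
\end{thm}

The argument of \cite{Cao12}, extended in \cite{CH17}, first computes the
numerical dimension of $-K_X$. This requires the Hovanskii--Teissier
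inequalities, a mass concentration argument for a Monge--Amp\`ere equation, and a
new vanishing theorem of Kawamata--Viehweg type. We avoid all three. Let $r$ be
the rank of $E_m$. The determinant of a frame of $E_m$ defines an effective
divisor on the $r$-fold fibre product of $X$ over $B$. This fibre product again
has nef tangent bundle, so the divisor is nef and its class can be restricted to
the diagonal. Thus $-rmK_{X/B}-\pi^*\det E_m$ is nef. Berndtsson's theorem, which
shows that $E_m$ is nef, then shows that $\det E_m^*$ is nef too.

The determinant on the fibre product is Viehweg's diagonal method
\cite[Theorem 6.24]{Vie95}. It was applied to Albanese maps of projective
manifolds in \cite[Section 3]{Cao19}, where the passage to the diagonal relies on
an extension theorem and an ample line bundle on the base. Our observation is
that this passage is immediate when $T_X$ is nef.

Section 2 states the results that we quote and two elementary lemmas. Cases $(1)$
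and $(2)$ are settled in Section 3. In Section 4 we deform Fano fibrations with
numerically flat direct images, and in Section 5 we prove Theorem \ref{flat}.
Section 6 combines the two.

\section{Preliminaries}

We freely use Hodge theory, the Newlander--Nirenberg theorem, Kodaira's vanishing
and embedding theorems, Riemann--Roch and Grauert's base change theorem. Apart
from such textbook facts and the structure theorems for cases $(2)$ and $(3)$, we
need three results. The first serves in case $(1)$, the other two in case $(3)$.

\begin{thm}\label{yau}
Let $X$ be a compact K\"ahler manifold.

$(i)$ {\rm(Yau \cite{Yau78})} Every closed real $(1,1)$-form in $2\pi c_1(X)$ is
the Ricci form of a K\"ahler metric.

$(ii)$ {\rm(Bochner \cite{YB53})} For a K\"ahler metric of nonnegative Ricci
curvature, every holomorphic $p$-form on $X$ is parallel.
\end{thm}

\begin{thm}\label{nef}
The following hold on compact K\"ahler manifolds.

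$(i)$ {\rm(\cite[Section 1, in particular Proposition 1.15]{DPS94})} Pull-backs,
direct sums and determinants of nef bundles are nef. If $0\to F\to E\to Q\to0$ is
an exact sequence of vector bundles with $E$ and $\det Q^*$ nef, then $F$ is nef.

$(ii)$ {\rm(\cite[Theorem 1.18]{DPS94})} A numerically flat bundle has a
filtration by subbundles whose successive quotients are hermitian flat.

$(iii)$ {\rm(\cite[Corollary 1.5]{Dem92})} If the tangent bundle is nef, then
every line bundle with a nonzero holomorphic section is nef.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Ber09}}]\label{berndtsson}
Let $\pi:M\to U$ be a proper holomorphic submersion with $M$ K\"ahler, and let
$F$ be a line bundle on $M$ with a smooth metric of semipositive curvature. Then
the $L^2$ metric on the vector bundle $\pi_*(K_{M/U}+F)$ is Nakano semipositive.
\end{thm}

The next two lemmas are standard.

\begin{lemma}\label{polar}
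Let $(V,g)$ be a euclidean space. To every nondegenerate alternating form $p$ on
$V$ is attached a $g$-orthogonal complex structure $J_p$, for which $p$ is a
positive $(1,1)$-form. The map $p\mapsto J_p$ is continuous and commutes with
isometries. If $p=g(J\cdot,\cdot)$ for an orthogonal complex structure $J$, then
$J_p=J$.
\end{lemma}

\begin{proof}
Write $p=g(A\cdot,\cdot)$ with $A$ skew-symmetric. Let $|A|$ be the positive
square root of $-A^2$, and put $J_p=A|A|^{-1}$. Then $J_p$ is skew-symmetric,
$J_p^2=-\id$, and $J_p$ commutes with $A$. Hence $p(J_px,J_py)=p(x,y)$, and
$p(x,J_px)=g(|A|x,x)>0$ for $x\neq0$. The remaining assertions follow from the
formula for $J_p$.
\end{proof}

\begin{lemma}\label{relample}
Let $\pi:X\to B$ be a Fano fibration and $\omega_B$ a K\"ahler form on $B$. Then
$c_1(-K_{X/B})+C\pi^*[\omega_B]$ is a K\"ahler class for all large $C$. In
particular, $X$ is projective if $B$ is.
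\end{lemma}

\begin{proof}
A positively curved metric on $-K_{X/B}$ along one fibre extends to a metric
which is positively curved along the nearby fibres. Gluing the weights of such
metrics by a partition of unity on $B$, we get a curvature form which is positive
on $T_{X/B}$. By compactness, its sum with $C\pi^*\omega_B$ is positive for large
$C$. If $B$ is projective, take $C[\omega_B]$ integral and apply Kodaira's
embedding theorem.
\end{proof}

\section{Deformation of manifolds with semipositive anticanonical bundle or
nonpositive bisectional curvature}

We begin with case $(1)$.

\begin{thm}\label{case1}
A compact K\"ahler manifold $X$ with $-K_X$ hermitian semipositive can be
approximated by projective varieties.
\end{thm}

\begin{proof}
By Theorem \ref{yau}$(i)$, $X$ has a K\"ahler metric $g$ of nonnegative Ricci
curvature. Let $J$ be the complex structure and $\omega=g(J\cdot,\cdot)$. The
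words ``parallel'' and ``harmonic'' refer to the Riemannian metric $g$, which
stays fixed.

\smallskip
\textbf{Step 1}: Projective complex structures close to $J$.

The space of real harmonic $2$-forms is finite dimensional, and the forms with
rational class are dense in it. Write this space as $P\oplus Q$, where $P$
consists of the parallel forms and $Q$ is its $L^2$-orthogonal complement. As
$\omega\in P$, there are harmonic forms with rational classes
$$\omega_k=p_k+h_k,\qquad p_k\in P,\quad h_k\in Q,$$
such that $p_k\to\omega$ and $h_k\to0$ uniformly.

For large $k$ we apply Lemma \ref{polar} on each tangent space and put
$J_k=J_{p_k}$. Then $J_k\to J$ uniformly. Parallel transport preserves $g$ and
$p_k$, hence also $J_k$. So $(X,g,J_k)$ is a K\"ahler manifold, and its Ricci
curvature is still nonnegative.

Let $\sigma$ be the component of $h_k$ of type $(2,0)$ for $J_k$. It is harmonic,
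hence holomorphic on $(X,J_k)$, hence parallel by Theorem \ref{yau}$(ii)$. Thus
$\sigma+\bar\sigma\in P$. Since forms of different types are orthogonal,
$$\|\sigma+\bar\sigma\|_{L^2}^2=\langle h_k,\sigma+\bar\sigma\rangle_{L^2}=0 .$$
Therefore $h_k$, like $p_k$, has type $(1,1)$ for $J_k$. Moreover
$\omega_k(\cdot,J_k\cdot)\to g$ uniformly. For large $k$, then, $\omega_k$ is a
K\"ahler form with rational class on $(X,J_k)$, and $(X,J_k)$ is projective.

\smallskip
\textbf{Step 2}: A deformation which contains them.

Let $\Phi$ be the finite dimensional complex vector space of parallel
homomorphisms $T^{0,1}_X\to T^{1,0}_X$, the types being those of $J$. Let
$\Delta\subset\Phi$ be a small ball around $0$, with linear coordinates $t_j$.
We give $X\times\Delta$ the almost complex structure whose $(0,1)$-bundle is
spanned at $(x,\phi)$ by the vector fields
$$\xi+\phi(\xi)\quad(\xi\text{ a local section of }T_X^{0,1})
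\qquad\text{and}\qquad\partial/\partial\bar t_j .$$
The graph of each $\phi$ is preserved by the Levi-Civita connection, which is
torsion free, so it is closed under brackets. The fields $\xi+\phi(\xi)$ commute
with $\partial/\partial\bar t_j$, because $\phi$ is linear in the $t_j$. Hence
the structure is integrable, and $X\times\Delta\to\Delta$ is a deformation of
$X$.

For large $k$, the $(0,1)$-bundle of $J_k$ is a parallel subbundle close to
$T_X^{0,1}$. It is therefore the graph of some $\phi_k\in\Phi$, and $\phi_k\to0$.
The fibre over $\phi_k$ is the projective manifold $(X,J_k)$.
\end{proof}

For case $(2)$ we use the theorem of Wu and Zheng \cite[Theorem E]{WZ02}.

\begin{str}
Let $X$ be a compact manifold with a real analytic K\"ahler metric of nonpositive
bisectional curvature. Then a finite \'etale cover $X'$ of $X$ is a holomorphic
and metric fibre bundle $f:X'\to N$ over a compact K\"ahler manifold with $K_N$
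ample, and the fibre is a flat complex torus $F$. That is, over small balls
$U\subset N$ the bundle is holomorphically isometric to $U\times F$.
\end{str}

\begin{thm}\label{case2}
A compact manifold $X$ with a real analytic K\"ahler metric of nonpositive
bisectional curvature can be approximated by projective varieties.
\end{thm}

\begin{proof}
\textbf{Step 1}: Choice of the cover.

Every finite \'etale cover of $X'$ has the structure described above. Indeed,
over $U$ it is a disjoint union of products of $U$ with flat tori, so the base of
its Stein factorization is \'etale over $N$. The subbundle $T_{X'/N}$ is parallel
and flat. Its holonomy preserves a metric and the lattice of the fibre, so it is
finite. We may therefore assume that $X'\to X$ is Galois, with group $G$, and
that $T_{X'/N}$ is trivialized by the complex vector space $V$ of its parallel
sections.

The flows of these vector fields define an action of $V$ on $X'$, which on each
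$U\times F$ is by translations of $F$. The orbits are the fibres of $f$. The
stabilizer of a point is a lattice $\Lambda\subset V$; it is locally constant,
hence independent of the point. As $K_N$ is ample, we have
$H^0(X',f^*T_N)=H^0(N,T_N)=0$, so $V=H^0(X',T_{X'})$. Consequently $G$ acts on
$V$ by a unitary representation $\rho$ which preserves $\Lambda$. It also
permutes the fibres of $f$, and so acts holomorphically on $N$.

Let $\mathcal H$ be the complex vector space of harmonic $V$-valued $1$-forms
$\beta$ on $X'$ such that $\gamma^*\beta=\rho(\gamma)\beta$ for all
$\gamma\in G$. Taking periods gives an isomorphism
\begin{equation}\label{periods}
\mathcal H\simeq\Hom_G\bigl(H_1(X',\mathbb Q),V\bigr).
\end{equation}
The orthogonal projection $T_{X'}\to T_{X'/N}=X'\times V$ is a parallel
$V$-valued form of type $(1,0)$. It is an element $\alpha$ of $\mathcal H$.

\smallskip
\textbf{Step 2}: The deformation.

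Let $\Delta\subset\mathcal H$ be a ball around $\alpha$, so small that each
$\beta\in\Delta$ maps every real tangent space to a fibre of $f$ isomorphically
onto $V$. Given $x_0\in X'$ and holomorphic coordinates $z$ near $f(x_0)$, the map
\begin{equation}\label{charts}
(x,\beta)\longmapsto\Bigl(\int_{x_0}^x\beta,\ z(f(x)),\ \beta\Bigr)
\in V\times\mathbb C^{\dim N}\times\mathcal H,
\end{equation}
defined for $x$ near $x_0$, is then a local diffeomorphism. A change of $x_0$
adds a complex linear function of $\beta$ to the first component. So these maps
form a holomorphic atlas on $X'\times\Delta$. The group $G$ acts freely through
the first factor. This action is holomorphic, since
$\int_{\gamma x_0}^{\gamma x}\beta=\rho(\gamma)\int_{x_0}^x\beta$. For
$\beta=\alpha$ the charts define the original complex structure. Hence
$(X'\times\Delta)/G\to\Delta$ is a deformation of $X$. Denote its fibres by
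$X_\beta=X'_\beta/G$.

\smallskip
\textbf{Step 3}: Projective fibres.

The $G$-invariant real alternating forms on $V$ make up a vector space which is
defined over $\mathbb Q$ with respect to $\Lambda$. Choose in it a rational form
$p$ close to the K\"ahler form of $V$. Let $J$ be the complex structure of $V$,
let $J_p$ be given by Lemma \ref{polar}, and put $u=\frac12(\id-JJ_p)$. Then $u$
is close to the identity, commutes with $G$, and satisfies $uJ_p=Ju$. Hence
$\Lambda'=u\Lambda$ is a $G$-stable lattice, and $q=p(u^{-1}\cdot,u^{-1}\cdot)$
is a positive $(1,1)$-form on $(V,J)$ which is rational on $\Lambda'$.

Since $\Lambda'$ is $G$-stable, \eqref{periods} shows that the forms $\beta$ with
periods in $\mathbb Q\Lambda'$ are dense in $\Delta$. For such a $\beta$ consider
$$\omega_\beta=q(\beta\,\cdot,\beta\,\cdot)+f^*\omega_N,$$
where $\omega_N$ is a K\"ahler form in $c_1(K_N)$. In the charts \eqref{charts}
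this is the product form of $q$ and $\omega_N$, so it is a K\"ahler form on
$X'_\beta$. Its class is rational: in a basis of $\Lambda'$, the coefficients of
$q$ and the periods of the components of $\beta$ are rational. The sum of the
$G$-translates of $\omega_\beta$ descends to a K\"ahler form with rational class
on $X_\beta$, which is therefore projective.
\end{proof}

\begin{remark}
Liu \cite{Liu14} proved the Structure Theorem for smooth metrics, so real
analyticity may be dropped from Theorem \ref{case2}.
\end{remark}

\begin{remark}
The proof of \cite[Proposition 3.7]{Cao12} uses a second fibration, onto the
quotient of $V$ by the periods of $\alpha$. These periods need not be discrete on
any finite cover. An example is a flat elliptic bundle over a curve of genus two
whose monodromy is an infinite group of translations. This is why we move all the
periods of $\alpha$, and not only the complex structure of $V$.
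\end{remark}

\section{A deformation criterion for Fano fibrations}

In this section and the next, $(B,\omega_B)$ is a compact flat K\"ahler manifold
and $\pi:X\to B$ is a Fano fibration. We put
$$L=-K_{X/B},\qquad E_m=\pi_*(mL)=\pi_*\bigl(K_{X/B}+(m+1)L\bigr)
\qquad(m\geq0).$$
By Kodaira vanishing and base change, $E_m$ is a vector bundle with fibre
$H^0(X_b,mL)$ at $b\in B$. Note that $E_0=\mathcal O_B$.

We need flat connections on numerically flat bundles for which every holomorphic
morphism is parallel. These exist on any compact K\"ahler manifold by Simpson's
work \cite[Section 3]{Sim92}. On $B$ they can be constructed directly, in the
spirit of the description of homogeneous bundles on tori by Matsushima
\cite{Mat59}; see also \cite{Ver04}.

Let $U=\bigoplus_{j\in\mathbb Z}U_j$ be a finite direct sum of hermitian flat
bundles on $B$, with unitary flat connection $D$. Call a form with values in $U$
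or $\End U$ \emph{constant} if it is parallel for $D$ and the Levi-Civita
connection. Let $A$ be a constant $\End U$-valued $(0,1)$-form which maps each
$U_j$ into $\bigoplus_{i<j}U_i$ and satisfies $A\wedge A=0$. Then $\nabla=D+A$ is
a flat connection, and $\nabla^{0,1}=D^{0,1}+A$ is a holomorphic structure on
$U$. We call this holomorphic bundle, with its connection $\nabla$, the
\emph{standard bundle} $(U,A)$. Duals, tensor products and symmetric powers of
standard bundles are standard, for the induced gradings and connections.

\begin{lemma}\label{standard}
$(i)$ Every global holomorphic section of a standard bundle is
$\nabla$-parallel.

$(ii)$ Every numerically flat bundle on $B$ is isomorphic to a standard bundle.
\end{lemma}

\begin{proof}
The constant $U$-valued $(0,\bullet)$-forms, with differential $A\wedge\cdot$,
form a subcomplex of the Dolbeault complex of $(U,A)$. We claim that the
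inclusion is an isomorphism on cohomology. If $A=0$, this is Hodge theory: since
$B$ and $U$ are flat, the Weitzenb\"ock formula has no curvature term, so the
harmonic forms are the constant ones. In general, $A$ vanishes on the lowest
summand of $U$, and the quotient by this summand is standard. Both complexes fit
into the corresponding short exact sequences, so the claim follows from the five
lemma by induction on the number of summands.

In degree $0$, the claim says that a holomorphic section $s$ satisfies $Ds=0$ and
$As=0$. This proves $(i)$.

For $(ii)$, by Theorem \ref{nef}$(ii)$ and induction on the length of the
filtration, it is enough to treat an extension $0\to E'\to E\to U''\to0$ with
$E'=(U',A')$ standard and $U''$ hermitian flat. We apply the claim in degree $1$
to the standard bundle $\Hom(U'',E')$. It shows that the extension class is
represented by a constant form $C$ with $A'\wedge C=0$. Thus $E$ is isomorphic to
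the standard bundle
$$\left(U'\oplus U'',\ \begin{pmatrix}A'&C\\0&0\end{pmatrix}\right),$$
where $U''$ is placed in a degree above those of $U'$.
\end{proof}

The following criterion, and the idea of making the equations of the fibres
constant, come from \cite[Section 4]{Cao12}; see also \cite[Section 4]{CH17}.

\begin{prop}\label{criterion}
If $E_m$ is numerically flat for every $m\geq1$, then $X$ can be approximated by
projective varieties.
\end{prop}

\begin{proof}
Identify each $E_m$ with a standard bundle, by Lemma \ref{standard}$(ii)$. Fix
$m\geq1$ such that $mL$ is very ample on all fibres, so that
$X\subset\mathbb P(E_m)$. The part of degree $k$ of the homogeneous ideal of
$X_b$ is the kernel at $b$ of the multiplication map $S^kE_m\to E_{km}$. This map
is a holomorphic section of the standard bundle $\Hom(S^kE_m,E_{km})$, so it is
parallel by Lemma \ref{standard}$(i)$. Hence parallel transport in
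$\mathbb P(E_m)$ carries fibres of $\pi$ to fibres of $\pi$. A parallel frame of
$E_m$ on the universal cover $\widetilde B$ is holomorphic, and so it gives a
biholomorphism
$$X\simeq(\widetilde B\times Y)/\Gamma .$$
Here $Y$ is one fibre of $\pi$, and $\Gamma=\pi_1(B)$ acts diagonally, by deck
transformations on $\widetilde B$ and through the monodromy of $E_m$ on $Y$.

Theorem \ref{case1} applies to $B$. It gives a deformation
$\mathcal B\to\Delta$, equal to $B\times\Delta$ as a smooth manifold, and a
sequence $t_i\to0$ with $B_{t_i}$ projective. The universal cover
$\widetilde{\mathcal B}$ has deck group $\Gamma$, and
$$\mathcal X=(\widetilde{\mathcal B}\times Y)/\Gamma\longrightarrow\Delta$$
is a deformation of $X$. Each $X_t$ is a Fano fibration over $B_t$, with fibre
$Y$. By Lemma \ref{relample}, the manifolds $X_{t_i}$ are projective.
\end{proof}

\section{A numerical flatness theorem}

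We keep the notation of Section 4. Both halves of Theorem \ref{flat} will follow
from one consequence of Berndtsson's theorem. For $\theta=0$ it is
\cite[Proposition 2.1]{Cao12}.

\begin{lemma}\label{positivity}
Let $\theta$ be a closed real $(1,1)$-form on $B$ such that
$c_1(L)-\pi^*[\theta]$ is nef. For every $m\geq0$ and $\epsilon>0$, the bundle
$E_m$ has a smooth metric $H$ with
$$\frac{i}{2\pi}\Theta_H(E_m)\geq(m+1)(\theta-\epsilon\omega_B)\otimes\id$$
in the sense of Nakano. In particular, the class $-[\theta]$ is nef.
\end{lemma}

\begin{proof}
The class $c_1(L)-\pi^*[\theta-t\omega_B]$ is nef for $t=0$, and it is K\"ahler
for large $t$ by Lemma \ref{relample}. By convexity it is K\"ahler for
$t=\epsilon$. So $L$ has a smooth metric $h$ with
$$\frac{i}{2\pi}\Theta_h(L)\geq\pi^*(\theta-\epsilon\omega_B).$$
Let $H$ be the $L^2$ metric which $h^{m+1}$ induces on
$E_m=\pi_*(K_{X/B}+(m+1)L)$. On a ball in $B$, write
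$\theta-\epsilon\omega_B=\frac{i}{2\pi}\partial\bar\partial\psi$. Over this ball
the metric $he^{\psi\circ\pi}$ has semipositive curvature, and its $(m+1)$-th
power induces the metric $He^{(m+1)\psi}$ on $E_m$. The latter is semipositive by
Theorem \ref{berndtsson}, which is the required inequality.

For $m=0$ the left-hand side is the curvature of a metric on $\mathcal O_B$,
hence an exact form. So $[\epsilon\omega_B-\theta]$ contains a semipositive form
for every $\epsilon>0$, and $-[\theta]$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $r$ be the rank of $E_m$; we may assume that $r\geq1$. Since $T_X$ is nef and
$T_B$ is hermitian flat, $L$ is nef. We apply Lemma \ref{positivity} with
$\theta=0$. The metric induced by $H$ on $\mathcal O_{\mathbb P(E_m)}(1)$ has
curvature bounded below by the pull-back of $-(m+1)\epsilon\omega_B$. As
$\epsilon$ is arbitrary, $E_m$ is nef. It remains to prove that $\det E_m^*$ is
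nef.

Consider the $r$-fold fibre product
$$Z=X\times_B\cdots\times_BX\subset X^r,$$
with its projections $\pr_j:Z\to X$ and $\tau:Z\to B$. It is the inverse image of
the diagonal $B\subset B^r$ under the submersion $X^r\to B^r$, and $\tau$ has
connected fibres. So $Z$ is a connected compact K\"ahler manifold, and we have an
exact sequence
$$0\to T_Z\to\bigoplus_{j=1}^r\pr_j^*T_X\to\tau^*T_B^{\oplus(r-1)}\to0 .$$
The middle term is nef and the quotient is hermitian flat. By Theorem
\ref{nef}$(i)$, $T_Z$ is nef.

Let $s_1,\dots,s_r$ be a local holomorphic frame of $E_m$. For
$(x_1,\dots,x_r)\in Z$, the expression
$$\det\bigl(s_i(x_j)\bigr)_{1\leq i,j\leq r}\otimes
(s_1\wedge\cdots\wedge s_r)^{-1}$$
does not depend on the frame. It therefore defines a global holomorphic section
of the line bundle
$$M=\sum_{j=1}^r\pr_j^*(mL)-\tau^*\det E_m .$$
This section is not identically zero, because $s_1,\dots,s_r$ are linearly
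independent on each fibre of $\pi$. By Theorem \ref{nef}$(iii)$, $M$ is nef.
Hence so is its pull-back by the diagonal embedding $X\to Z$, which is
$$rmL-\pi^*\det E_m .$$
Lemma \ref{positivity} now applies to any form $\theta$ in the class
$\frac1{rm}c_1(E_m)$. Its last assertion says that $-c_1(E_m)$ is nef, and the
theorem follows.
\end{proof}

\section{Deformation of manifolds with nef tangent bundle}

We can now settle case $(3)$. The descent of the Albanese map to $X$ is as in
\cite[Lemma 2.5]{Cao12}.

\begin{thm}\label{case3}
A compact K\"ahler manifold $X$ with nef tangent bundle can be approximated by
projective varieties.
\end{thm}

\begin{proof}
The irregularity does not decrease under finite \'etale covers. Passing to a
Galois closure, we thus find a cover $X'\to X$ of maximal irregularity which is
Galois, with group $G$. By Theorem \ref{dps}, the Albanese map $X'\to T$ is a
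Fano fibration. By its universal property, it is equivariant for an action of $G$
on $T$ by affine maps.

The stabilizer $G_t$ of a point $t\in T$ acts freely on the fibre $Y$ over $t$.
Since $Y$ is Fano, Kodaira vanishing and Riemann--Roch give
$$1=\chi(Y,\mathcal O_Y)=|G_t|\cdot\chi(Y/G_t,\mathcal O_{Y/G_t}).$$
So $G_t$ is trivial, and $B=T/G$ is a manifold. Averaging a translation invariant
K\"ahler metric of $T$ over $G$, we obtain a flat K\"ahler metric on $B$. The
induced map $\pi:X\to B$ is a Fano fibration. The bundles $\pi_*(-mK_{X/B})$ are
numerically flat by Theorem \ref{flat}, and Proposition \ref{criterion}
concludes the proof.
\end{proof}

Theorems \ref{case1}, \ref{case2} and \ref{case3} together prove the Main
Theorem.

\begin{thebibliography}{MWWZ}

\bibitem[BR09]{BR09} O.~Baues and J.~Riesterer, \emph{Virtually abelian K\"ahler
and projective groups}, arXiv:0911.2459.

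\bibitem[Ber09]{Ber09} B.~Berndtsson, \emph{Curvature of vector bundles
associated to holomorphic fibrations}, Ann. of Math. \textbf{169} (2009),
531--560.

\bibitem[Cao12]{Cao12} J.~Cao, \emph{Deformation of K\"ahler manifolds},
arXiv:1211.2058.

\bibitem[Cao19]{Cao19} J.~Cao, \emph{Albanese maps of projective manifolds with
nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019);
arXiv:1612.05921.

\bibitem[CH17]{CH17} J.~Cao and A.~H\"oring, \emph{Manifolds with nef
anticanonical bundle}, J. Reine Angew. Math. \textbf{724} (2017);
arXiv:1305.1018.

\bibitem[Cla16]{Cla16} B.~Claudon, \emph{Smooth families of tori and linear
K\"ahler groups}, arXiv:1604.03367.

\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive
currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992),
361--409.

\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell and M.~Schneider,
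\emph{Compact complex manifolds with numerically effective tangent bundles},
J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[DPS96]{DPS96} J.-P.~Demailly, T.~Peternell and M.~Schneider,
\emph{Compact K\"ahler manifolds with hermitian semipositive anticanonical
bundle}, Compositio Math. \textbf{101} (1996), 217--224.

\bibitem[Fuj83]{Fuj83} A.~Fujiki, \emph{On primitively symplectic compact
K\"ahler $V$-manifolds of dimension four}, in: Classification of algebraic and
analytic manifolds, Progr. Math. \textbf{39}, Birkh\"auser, 1983.

\bibitem[HW26]{HW26} C.~Hacon and P.~Wang, \emph{Algebraic approximation of
minimal models of K\"ahler varieties}, arXiv:2612.29544.

\bibitem[Liu14]{Liu14} G.~Liu, \emph{Compact K\"ahler manifolds with nonpositive
bisectional curvature}, Geom. Funct. Anal. \textbf{24} (2014); arXiv:1112.1479.

\bibitem[MWWZ]{MWWZ} S.~Matsumura, J.~Wang, X.~Wu and Q.~Zhang,
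\emph{Beauville--Bogomolov--Yau decomposition for K\"ahler generalized pairs},
arXiv:2506.23218.

\bibitem[Mat59]{Mat59} Y.~Matsushima, \emph{Fibr\'es holomorphes sur un tore
complexe}, Nagoya Math. J. \textbf{14} (1959), 1--24.

\bibitem[NW23]{NW23} P.~Naumann and X.~Wu, \emph{Albanese map for K\"ahler
manifolds with nef anticanonical bundle}, arXiv:2310.06695.

\bibitem[Sim92]{Sim92} C.~Simpson, \emph{Higgs bundles and local systems},
Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem[Ver04]{Ver04} M.~Verbitsky, \emph{Coherent sheaves on generic compact
tori}, in: Algebraic structures and moduli spaces, CRM Proc. Lecture Notes
\textbf{38}, Amer. Math. Soc., 2004.

\bibitem[Vie95]{Vie95} E.~Viehweg, \emph{Quasi-projective moduli for polarized
manifolds}, Springer, 1995.

\bibitem[Voi04]{Voi04} C.~Voisin, \emph{On the homotopy types of compact K\"ahler
and complex projective manifolds}, Invent. Math. \textbf{157} (2004), 329--343.

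\bibitem[WZ02]{WZ02} H.-H.~Wu and F.~Zheng, \emph{Compact K\"ahler manifolds with
nonpositive bisectional curvature}, J. Differential Geom. \textbf{61} (2002),
263--287.

\bibitem[YB53]{YB53} K.~Yano and S.~Bochner, \emph{Curvature and Betti numbers},
Ann. of Math. Studies \textbf{32}, Princeton University Press, 1953.

\bibitem[Yau78]{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl.
Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
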